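\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\CC}{\mathbf{C}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\HH}{\mathbf{H}}
\newcommand*{\Sph}{\mathbf{S}}
\newcommand*{\SO}{\mathbf{SO}}
\newcommand*{\SU}{\mathbf{SU}}
\newcommand*{\se}{\subseteq}
\newcommand*{\fhi}{\varphi}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\pui}[1]{\{\{#1\}\}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\hgt}{ht}

\title{Paradoxical decompositions need no room to move}
\author{Claude}
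\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every equidecomposition between subsets of a sphere of dimension at least two, or of a Euclidean or hyperbolic space of dimension at least three, can be carried out by moving finitely many pieces continuously and without collisions. This solves de Groot's problem in these geometries; the answer was known for bounded Euclidean sets. The same statement is false in the Euclidean plane.

The proof deforms rotations into Puiseux series, by an embedding similar to one of Monod and Thom.
\end{abstract}

\maketitle

\section{Introduction}
Let a topological group $G$ act on a set $X$. A \textbf{rearrangement} of $A\se X$ is an injective map $\fhi\colon A\to X$ that agrees with an element of $G$ on each part of some finite partition of $A$. Thus two sets are equidecomposable when a rearrangement maps one onto the other. We call $\fhi$ \textbf{realizable} if there are a finite partition $A=\bigsqcup_i P_i$ and continuous paths $\gamma_i\colon[0,1]\to G$ such that $\gamma_i(0)=1$, such that $\gamma_i(1)$ agrees with $\fhi$ on $P_i$, and such that the sets $\gamma_i(t)P_i$ are pairwise disjoint at every time~$t$.

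In 1958, de Groot asked whether the Banach--Tarski duplication of the ball~\cite{BT} can be performed by such a motion. Wilson~\cite{Wilson} showed in 2005 that it can. More generally, if two \emph{bounded} subsets of $\RR^n$, $n\geq2$, are equidecomposable under orientation-preserving isometries, then some realizable rearrangement maps one onto the other. To our knowledge, the question has remained open for unbounded sets, for hyperbolic space, and for the sphere, where the paradox originates. We prove the following.

\begin{ithm}\label{thm:main}
Let $X$ be the sphere $\Sph^n$ with $n\geq2$, or $\RR^n$ or $\HH^n$ with $n\geq3$. Let $G$ be its group of orientation-preserving isometries. Then every rearrangement of every subset of $X$ is realizable.
\end{ithm}

The subset may be all of $X$, so that there is no empty space at the start. The paths that we construct consist of finitely many real-analytic arcs.

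Any two subsets of $\Sph^n$, $n\geq 2$, with non-empty interior are equidecomposable under rotations~\cite{TW}. Hence:

\begin{icor}
For $n\geq2$, the sphere $\Sph^n$ can be cut into finitely many pieces that rotate continuously, stay pairwise disjoint, and end up forming any prescribed subset with non-empty interior.\qed
\end{icor}

In dimension one a motion preserves the linear or cyclic order, so Theorem~\ref{thm:main} cannot hold there. It also fails in the Euclidean plane, although Wilson's theorem applies to bounded planar sets.

\begin{ithm}\label{thm:plane}
There is a bijection of $\RR^2$, given by translations on three pieces, that is not realizable by isometries.
\end{ithm}

Among spheres, Euclidean spaces and hyperbolic spaces, this leaves only $\HH^2$. We do not settle that case; see Remark~\ref{rem:H2}.

\subsection{Strategy of the proof}
Wilson slides his pieces along coordinate directions into the empty space that surrounds a bounded set. A sphere has no translations, and the whole sphere has no surrounding space. Room must be created during the motion, so the paradox has to be at work from the first instant. The following theorem achieves this, and the rest of the proof of Theorem~\ref{thm:main} is elementary.

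\begin{ithm}\label{thm:instant}
Let $\SU(2)$ act continuously on a Hausdorff space $X$ without a global fixed point. Let $A_1,\dots,A_N$ be subsets of $X$, possibly overlapping, and let $h_1,\dots,h_N\in\SU(2)$. Then there are partitions
\[
A_j=A_{j,1}\sqcup\dots\sqcup A_{j,23}
\]
and real-analytic paths $\gamma_{j,c}\colon[0,1]\to\SU(2)$ from $1$ to $h_j$ such that the $23N$ sets $\gamma_{j,c}(t)A_{j,c}$ are pairwise disjoint for every $0<t<1$.
\end{ithm}

\noindent
In particular, any equidecomposition on $\Sph^2$ can be performed by analytic rotations once each piece has been cut into $23$ parts.

\medskip
We choose the paths first, generically, and then assign a path to each point. This is a colouring problem, and it can be solved if finite sets of points admit only linearly many collisions. If the rotations occurring at different times generated a free group, that would be easy. They cannot: each time $t$ is a real parameter, which can be spent on one algebraic relation. We are therefore led to rotations that have transcendence degree only two over the preceding ones. They may satisfy many group relations, and we must show that their Cayley graph is sparse nevertheless.

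Here we use a valuation at infinity, written as a Puiseux embedding like the one in Monod and Thom's solution of Ulam's problem~\cite[Lemma~2.4]{MT}. They embed $\RR$ into a field of Puiseux series whose coefficients are algebraic functions of an auxiliary variable. The leading terms of a transcendence basis are prescribed, independent infinitesimal terms keep the basis independent, and all algebraic relations survive. They prescribe constant terms, in order to contract a subgroup to the identity. We prescribe poles, in order to send one rotation to infinity while the preceding ones stay fixed. The pole order becomes a height function on the Cayley graph, and the dependence of the leading term on the auxiliary variable limits the number of ways to descend. The countable-index gluing of~\cite{MT} is not needed, as compactness reduces our problem to finite sets.

\subsection*{AI disclosure} The arguments and the text of this paper were produced by an AI system.

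\section{Proof of Theorem \ref{thm:instant}}
We view $\SU(2)$ as the unit quaternions in $\RR^4$ and $\SO(3)$ as a group of real matrices. For a family $g$ of such elements and a field $K\se\RR$, we write $\td(g/K)$ for the transcendence degree over $K$ of the field generated by their coordinates, and $\td(g)=\td(g/\QQ)$. The double cover $\SU(2)\to\SO(3)$ preserves these degrees.

\subsection{Sending a rotation to infinity}
Let $K\se\RR$ be a countable real-closed field. Then $k_0=K(i)\se\CC$ is algebraically closed. Let $k$ be an algebraic closure of the rational function field $k_0(z)$. By the Newton--Puiseux theorem, the field $k\pui{s}$ of Puiseux series over $k$ is algebraically closed. Since $k$ is countable, $k[[s]]$ contains continuum many elements that are algebraically independent over $k(s)$.

A non-zero vector or matrix over $k\pui{s}$ has a unique expression
\[
s^{-q}\big(M+o(1)\big),
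\]
where $q\in\QQ$, where $M\neq0$ has entries in $k$, and where $o(1)$ stands for terms of positive order in $s$. We call $q$ the \emph{pole order} and $M$ the \emph{leading coefficient}. Orthogonality and isotropy always refer to the bilinear form $a\cdot b=a_1b_1+a_2b_2+a_3b_3$. The line spanned by a vector $a$ is denoted by $[a]$.

\begin{lem}\label{lem:deform}
Let $g\in\SO(3)$ satisfy $\td(g/K)\geq2$. There is a field embedding $J\colon\CC\to k\pui{s}$ fixing $k_0$ such that
\[
J(g)=s^{-1}\big(ab^{\mathsf T}+o(1)\big),
\]
where $a,b\in k^3$ are non-zero isotropic vectors and at least one of the lines $[a],[b]$ is not defined over $k_0$.
\end{lem}

\begin{proof}
Put $d=\td(g/K)$. Consider the polynomials over $k_0$, in the nine matrix entries, that vanish at $g$. Their top-degree homogeneous parts define a cone $Y$ of dimension $d$. By graded Noether normalization, there are linear forms $\ell_1,\dots,\ell_d$ over $k_0$ whose only common zero on $Y$ is the origin. The ring $k_0[g]$ is then finite over $k_0[\ell_1(g),\dots,\ell_d(g)]$, so the $\ell_j(g)$ are algebraically independent over $k_0$.

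Extend them to a transcendence basis of $\CC$ over $k_0$. Set
\[
J(\ell_1(g))=s^{-1},\qquad J(\ell_2(g))=z\,s^{-1},
\]
and send the other basis elements to elements of $k[[s]]$ that are algebraically independent over $k(s)$. The images are algebraically independent over $k_0$ and $k\pui{s}$ is algebraically closed, so $J$ extends to $\CC$.

Write $J(g)=s^{-q}(M+o(1))$. We have $q\geq1$ because $\ell_1(J(g))=s^{-1}$. Every polynomial relation of $g$ over $k_0$ holds for $J(g)$, and its terms of highest pole order show that $M$ is a $k$-point of $Y$. Hence $\ell_j(M)\neq0$ for some $j$, and $J(\ell_j(g))$ has pole order $q$. It follows that $q=1$, $\ell_1(M)=1$ and $\ell_2(M)=z$. In particular, $M$ is not proportional to a matrix over $k_0$.

Finally, $g^{\mathsf T}g=gg^{\mathsf T}=1$ gives $M^{\mathsf T}M=MM^{\mathsf T}=0$. The column space and the row space of $M$ are therefore totally isotropic in $k^3$, hence are lines. Thus $M=ab^{\mathsf T}$ with $a,b$ as stated.
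\end{proof}

The next lemma is where the compactness of $\SO(3)$ enters.

\begin{lem}\label{lem:stab}
Let $b\in k^3$ be non-zero and isotropic. The stabilizer of $[b]$ in $\SO_3(K)$ fixes some point of $\Sph^2$. It is trivial if $[b]$ is not defined over $k_0$.
\end{lem}

\begin{proof}
Suppose that $\kappa\neq1$ in $\SO_3(K)$ satisfies $\kappa b=\mu b$. As $K$ is real closed, the vectors fixed by $\kappa$ are the multiples of a unit vector $u\in K^3$. Hence $\mu\neq1$, and $b\cdot u=\kappa b\cdot\kappa u=\mu\, (b\cdot u)$ shows that $b\cdot u=0$. The two isotropic lines in $u^\perp$ are $[v\pm iv']$, where $v,v'\in K^3$ form an orthonormal basis of $u^\perp$. Thus $[b]$ is defined over $k_0\se\CC$. Taking real and imaginary parts, we see that $[b]$ determines $u^\perp$. So $\pm u$ does not depend on $\kappa$.
\end{proof}

\subsection{Sparse Cayley graphs}
If a group acts on a set and $F$ is a finite subset, we call $(x,gx)$ a \emph{$g$-edge} of $F$ when $x,gx\in F$. The number of $g$-edges is denoted by $E_g(F)$. Groups act on themselves by left multiplication. A \emph{circle} in $\SO(3)$ is a set of the form
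\[
L(w,u)=\{x\in\SO(3): xw=u\},\qquad w,u\in\Sph^2 .
\]
Circles appear in the next statement only to make the induction work.

\begin{prop}\label{prop:sparse}
Let $g_1,\dots,g_m\in\SO(3)$ satisfy $\td\big(g_l/\QQ(g_1,\dots,g_{l-1})\big)\geq2$ for all $l$. Then, for every non-empty finite set $F\se\SO(3)$ and every circle $L$,
\[
\sum_{l=1}^m E_{g_l}(F)+|F\cap L|\ \leq\ 5|F|-4 .
\]
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Put $g=g_m$ and let $K$ be the real closure of $\QQ(g_1,\dots,g_{m-1})$ in $\RR$. Let $F_1,\dots,F_n$ be the non-empty intersections of $F$ with the cosets $\SO_3(K)x$. Let $\lambda_i$ be the largest number of points of $F_i$ on a circle. For $l<m$, each $g_l$-edge lies within one $F_i$. The induction hypothesis therefore gives
\[
\sum_{l<m}E_{g_l}(F)\ \leq\ \sum_{i=1}^n\big(5|F_i|-4-\lambda_i\big),
\]
and it remains to show that $E_g(F)+|F\cap L|\leq\sum_i\lambda_i+4(n-1)$. For $n=1$ this holds because $g\notin\SO_3(K)$ forces $E_g(F)=0$. For $n\geq2$ we have $2n\leq4(n-1)$, so it suffices to prove
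\begin{equation}\label{eq:charge}
E_g(F)+|F\cap L|\ \leq\ \sum_{i=1}^n(\lambda_i+2).
\end{equation}

Take $J,a,b$ from Lemma~\ref{lem:deform}. Replacing $g$ by $g^{-1}=g^{\mathsf T}$ exchanges $a$ and $b$ and does not change $E_g(F)$. We may thus assume that $[a]$ is not defined over $k_0$. Let $L=L(w,u)$. For $x\in\SO(3)$, write
\[
J(xw)=s^{-\hgt(x)}\big(\xi(x)+o(1)\big),\qquad \xi(x)\in k^3\setminus\{0\}.
\]
Since $xw$ is a unit vector, $\hgt(x)\geq0$, and $\xi(x)$ is isotropic exactly when $\hgt(x)>0$. For $\kappa\in\SO_3(K)$ we have $\hgt(\kappa x)=\hgt(x)$ and $\xi(\kappa x)=\kappa\xi(x)$. In particular, each $F_i$ has a well-defined height.

Applying $J(g)$ to a vector raises its pole order unless its leading coefficient is orthogonal to $b$. The same holds for $J(g^{-1})$ and $a$. We charge every $g$-edge $(x,gx)$ to one of its ends, as follows.
\begin{itemize}
\item[(A)] If $\hgt(x)\leq\hgt(gx)$, then $a\cdot\xi(gx)=0$. Charge the edge to $gx$.
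\item[(B)] If $\hgt(x)>\hgt(gx)$, then $b\cdot\xi(x)=0$ and $\hgt(x)>0$. Charge it to $x$.
\end{itemize}
A point receives at most one charge of each type.

Fix $i$ and $x_0\in F_i$, and put $\xi=\xi(x_0)$. If $\kappa x_0\in F_i$ receives a charge of type~(A), then $\kappa^{-1}[a]$ is an isotropic line orthogonal to $\xi$. The map $\kappa\mapsto\kappa^{-1}[a]$ is injective on $\SO_3(K)$ by Lemma~\ref{lem:stab}.

\emph{Suppose that $F_i$ has height zero.} There are two isotropic lines orthogonal to $\xi$, so $F_i$ receives at most two charges of type~(A). It receives none of type~(B), and $|F_i\cap L|\leq\lambda_i$.

\emph{Suppose that $F_i$ has positive height.} The only isotropic line orthogonal to $\xi$ is $[\xi]$, so $F_i$ receives at most one charge of type~(A). If $\kappa x_0$ and $\kappa'x_0$ both receive charges of type~(B), then $\kappa^{-1}[b]=[\xi]=\kappa'^{-1}[b]$, so $\kappa'\kappa^{-1}$ stabilizes $[b]$. Let $u_b\in\Sph^2$ be a point fixed by this stabilizer, as in Lemma~\ref{lem:stab}. Then $x^{-1}u_b$ is the same for all $x\in F_i$ with a charge of type~(B). These points lie on one circle, so there are at most $\lambda_i$ of them. Lastly, $|F_i\cap L|\leq1$. Indeed, if $x$ and $\kappa x$ are distinct points of $F_i\cap L$, then $\kappa u=u$ with $\kappa\neq1$. This implies $xw=u\in K^3$ and hence $\hgt(x)=0$.

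In both cases $F_i$ contributes at most $\lambda_i+2$ to the left-hand side of~\eqref{eq:charge}.
\end{proof}

From now on $X$ is as in Theorem~\ref{thm:instant}. Its point stabilizers are proper closed subgroups of $\SU(2)$, and are therefore virtually abelian.

\begin{cor}\label{cor:sparse}
Let $g_1,\dots,g_m\in\SU(2)$ be such that $\td\big((g_l)_{l\in S}\big)\geq2|S|$ for all $S\se\{1,\dots,m\}$. Then $\sum_l E_{g_l}(F)\leq10|F|$ for every finite set $F\se X$.
\end{cor}

\begin{proof}
Order the $g_l$ so that $E_{g_l}(F)$ is non-increasing in $l$. Let $S$ be the set of those $l$ for which $\td(g_l/\QQ(g_1,\dots,g_{l-1}))\geq2$. Each of these degrees is at most $3$, so
\[
2j\ \leq\ \td(g_1,\dots,g_j)\ \leq\ j+2\,|S\cap\{1,\dots,j\}| .
\]
Thus $S$ contains at least half of every initial segment. By partial summation, $S$ carries at least half of $\sum_lE_{g_l}(F)$. It now suffices to prove
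\begin{equation}\label{eq:five}
\sum_{l\in S}E_{g_l}(D)\leq5|D|
\end{equation}
for every finite $D\se X$.

For finite $D\se\SO(3)$, the inequality~\eqref{eq:five} follows from Proposition~\ref{prop:sparse}. For finite $D\se\SU(2)$, let $D'$ and $D''$ be the sets of rotations having at least one, respectively two, preimages in $D$. Then $|D|=|D'|+|D''|$ and $E_g(D)\leq E_g(D')+E_g(D'')$, so~\eqref{eq:five} holds again.

Now let $D\se X$. We may assume that $D$ lies in one orbit, and list its points as $y_1x_0,\dots,y_rx_0$. Let $\Lambda$ be the stabilizer of $x_0$. Each edge of $D$ gives an equation $g_ly_\alpha=y_\beta\lambda$ with $\lambda\in\Lambda$. Given $\varepsilon>0$, the amenability of $\Lambda$ provides a non-empty finite set $\Phi\se\Lambda$ with $|\lambda\Phi\cap\Phi|\geq(1-\varepsilon)|\Phi|$ for these finitely many $\lambda$. The set $\widetilde D=\bigsqcup_\alpha y_\alpha\Phi\se\SU(2)$ has $|\Phi||D|$ elements, and $E_{g_l}(\widetilde D)\geq(1-\varepsilon)|\Phi|E_{g_l}(D)$. Apply~\eqref{eq:five} to $\widetilde D$ and let $\varepsilon\to0$.
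\end{proof}

\subsection{Generic arcs}
Put $\cP=\{1,\dots,N\}\times\{1,\dots,23\}$ and $d=3|\cP|$. Choose a rational point of $\SU(2)$ different from $1,h_1,\dots,h_N$. Stereographic projection from it identifies its complement with $\RR^3$, by a map that is analytic and birational over $\QQ$. We use these \emph{stereographic coordinates} below.

\begin{lem}\label{lem:arcs}
There are real-analytic paths $\gamma_p$ in this chart, indexed by $p=(j,c)\in\cP$ and running from $1$ to $h_j$, such that for every finite set $T\se(0,1)$,
\[
\td\big(\gamma_p(t): p\in\cP,\ t\in T\big)\ \geq\ (d-1)|T| .
\]
\end{lem}

\begin{proof}
We need a path $f\colon[0,1]\to\RR^d$ with given endpoints $f_0,f_1$. Let
\[
f(t)=(1-t)f_0+tf_1+t(1-t)\sum_{n\geq0}c_n\frac{t^n}{n!},
\]
where the $c_n$ are independent and uniformly distributed in $[0,1]^d$. If the inequality fails for $T=\{t_1,\dots,t_m\}$, then $(f(t_1),\dots,f(t_m))$ lies on a variety $V\se\RR^{dm}$ defined over $\QQ$ with $\dim V<(d-1)m$. There are countably many pairs $(m,V)$, so it suffices to exclude each of them almost surely.

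Fix $(m,V)$ and all $c_n$ with $n\geq m$. For distinct $t_1,\dots,t_m\in(0,1)$, the map
\[
(c_0,\dots,c_{m-1})\longmapsto(f(t_1),\dots,f(t_m))
\]
is an affine bijection of $\RR^{dm}$, by Vandermonde's determinant. Its inverse depends analytically on the $t_i$. The bad values of $(c_0,\dots,c_{m-1})$ therefore form an analytic image of $V\times U$, where $U\se\RR^m$ is open. This image is a null set because $\dim V+m<dm$. We conclude by Fubini's theorem.
\end{proof}

\subsection{Choosing the pieces}
Fix paths as in Lemma~\ref{lem:arcs}. We say that $(p,x)$ and $(q,x')$ in $\cP\times X$ \textbf{collide} if $p\neq q$ and $\gamma_p(t)x=\gamma_q(t)x'$ for some $0<t<1$. The constant in the next lemma does not depend on $|\cP|$, which is essential.

\begin{lem}\label{lem:collide}
For every finite set $F\se X$, at most $22|F|$ elements of $\cP\times F$ collide with an element of $\cP\times F$.
\end{lem}

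\begin{proof}
For each such element choose one collision, and record its time and place $\zeta=(t,y)\in(0,1)\times X$. Let $Z$ be the finite set of these records and $T$ the set of their times. For $\zeta=(t,y)\in Z$, put
\[
I(\zeta)=\{p\in\cP:\gamma_p(t)^{-1}y\in F\}.
\]
Then $|I(\zeta)|\geq2$, and the number to be bounded is at most $\sum_\zeta|I(\zeta)|$.

\smallskip
We first discard one path at each time. Rado's theorem~\cite{Rado} states that if the union of any $j$ members of a finite family of subsets of a matroid has rank at least $j$, then the family has an independent system of distinct representatives. Apply it to the algebraic matroid of the $d|T|$ stereographic coordinates of the $\gamma_p(t)$, taking the set of coordinates at time $t$ exactly $d-1$ times for each $t\in T$. The hypothesis holds by Lemma~\ref{lem:arcs}. We obtain an independent set that omits just one coordinate at each time. Hence there are indices $p(t)\in\cP$ such that the elements
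\begin{equation}\label{eq:free}
\gamma_p(t),\qquad t\in T,\quad p\neq p(t),
\end{equation}
have algebraically independent coordinates. A group relation among them would hold identically on $\SU(2)$. This is impossible because $\SU(2)$ contains non-abelian free groups, as Hausdorff showed (see~\cite{TW}). Thus the elements~\eqref{eq:free} freely generate a free group.

Form a bipartite multigraph on $F\sqcup Z$. For $\zeta=(t,y)$ and $p\in I(\zeta)\setminus\{p(t)\}$, draw an edge from $\gamma_p(t)^{-1}y$ to $\zeta$ with label $\gamma_p(t)$. Let $n_\zeta\geq1$ be the degree of $\zeta$. The edges at any vertex have distinct labels. Reading labels therefore embeds the fundamental group of each component, based at a point $x\in F$, into the stabilizer of $x$. A virtually abelian free group is cyclic, so no component has more edges than vertices. This gives $\sum_\zeta n_\zeta\leq|F|+|Z|$, that is,
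\begin{equation}\label{eq:ordinary}
\sum_{\zeta\in Z}(n_\zeta-1)\leq|F| .
\end{equation}

It remains to count the set $Z'$ of those $\zeta=(t,y)$ for which $p(t)\in I(\zeta)$. For $t\in T$ and $q\neq p(t)$, put $\delta_{t,q}=\gamma_q(t)^{-1}\gamma_{p(t)}(t)$. Let $S$ be a set of such pairs $(t,q)$, and let $T'$ be the set of times occurring in $S$. The coordinates of all $\gamma_p(t)$ with $t\in T'$ are generated by those of the $\delta_{t,q}$ with $(t,q)\in S$, together with those of the $|\cP||T'|-|S|$ elements $\gamma_p(t)$ with $t\in T'$ and $(t,p)\notin S$. By Lemma~\ref{lem:arcs},
\begin{align*}
\td\big(\delta_{t,q}:(t,q)\in S\big)&\geq(d-1)|T'|-3\big(|\cP||T'|-|S|\big)\\
&=3|S|-|T'|\ \geq\ 2|S| .
\end{align*}
So Corollary~\ref{cor:sparse} applies to the family $(\delta_{t,q})$. For $\zeta=(t,y)\in Z'$, choose $q\in I(\zeta)\setminus\{p(t)\}$. Then $\big(\gamma_{p(t)}(t)^{-1}y,\ \gamma_q(t)^{-1}y\big)$ is a $\delta_{t,q}$-edge of $F$, and this edge together with $t$ determines $\zeta$. Hence $|Z'|\leq10|F|$.

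For $\zeta\notin Z'$ we have $n_\zeta\geq2$ and $|I(\zeta)|=n_\zeta\leq2(n_\zeta-1)$. For $\zeta\in Z'$ we have $|I(\zeta)|=(n_\zeta-1)+2$. With~\eqref{eq:ordinary}, we obtain $\sum_\zeta|I(\zeta)|\leq2|F|+2|Z'|\leq22|F|$.
\end{proof}

We can now prove Theorem~\ref{thm:instant}. Call $(j,x)$ a \emph{token} if $x\in A_j$, and call the $23$ pairs $((j,c),x)\in\cP\times X$ its \emph{options}. We must choose one option for each token so that no two chosen options collide. The set $A_{j,c}$ will then consist of those $x\in A_j$ for which $((j,c),x)$ was chosen.

By the compactness of products of finite sets, it suffices to treat a finite set of $r$ tokens, and we do so by induction on $r$. Let $F$ be the set of underlying points. The tokens have $23r>22|F|$ options in total. By Lemma~\ref{lem:collide}, one of these options collides with no element of $\cP\times F$. Choose it for its token and apply the induction hypothesis to the other tokens.\qed

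\section{Proof of Theorem \ref{thm:main}}
The geometry of $X$ plays no further role, and we prove a statement about actions of Lie groups.

\begin{thm}\label{thm:Lie}
Let $G$ be a connected Lie group that is generated by the conjugates of the image $H$ of a continuous homomorphism $\SU(2)\to G$. Let $G$ act continuously on a Hausdorff space $X$. Then every rearrangement of a subset of $X$ is realizable.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:Lie} implies Theorem~\ref{thm:main}]
Take for $H$ the standard copy of $\SO(3)$. Its conjugates in $\SO(n+1)$ contain all plane rotations, and these generate $\SO(n+1)$. In the Euclidean group, the normal closure of $H$ contains $\SO(n)$ for the same reason. It then contains all translations, by taking commutators. In the hyperbolic case, $G$ is connected and its Lie algebra $\mathfrak{so}(n,1)$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
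Restrictions and inverses of realizable rearrangements are realizable. So are compositions: refine the partitions and concatenate the motions. The global fixed points of $G$ never move and are never hit by another point, so we may assume that there are none.

Suppose first that a rearrangement uses only elements of a single conjugate $H'$ of $H$. Leave the global fixed points of $H'$ where they are, and apply Theorem~\ref{thm:instant} to the pieces in the complement. Disjointness at times $0$ and $1$ holds by assumption. Thus such a rearrangement is realizable.

\medskip
Next, let $B\se X$ and $g\in G$ satisfy $B\cap gB=\varnothing$. Let $\sigma_{B,g}$ be the involution of $X$ that exchanges $x$ and $gx$ for every $x\in B$ and fixes all other points. We claim that $\sigma_{B,g}$ is realizable. Write $g$ as a product of elements of conjugates of $H$ and use induction on the number of factors. The case of one factor was just treated. Otherwise $g=hg'$, where $h$ lies in a conjugate of $H$ and $g'$ has fewer factors.

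Join distinct points $x,y\in B$ if $g'x\in\{y,gy\}$. This graph has degree at most four, so it has a proper colouring with five colours. Hence $B$ has a finite partition into sets $C$, each satisfying one of the following:
\begin{itemize}
\item $g'x=x$ for all $x\in C$, in which case $\sigma_{C,g}=\sigma_{C,h}$;
\item $g'x=gx$ for all $x\in C$, in which case $\sigma_{C,g}=\sigma_{C,g'}$;
\item $C$, $g'C$, $gC$ are pairwise disjoint, in which case $\sigma_{C,g}=\sigma_{C,g'}\,\sigma_{g'C,h}\,\sigma_{C,g'}$.
\end{itemize}
As $\sigma_{B,g}$ is the product of the $\sigma_{C,g}$, the claim follows. A rearrangement whose domain and image are disjoint is a restriction of a finite product of such involutions, so it is realizable too.

\medskip
It remains to make room. Finitely many conjugates of the Lie algebra of $H$ span that of $G$. Hence $G$ is generated by finitely many subgroups $g_i^{-1}Hg_i$, $1\leq i\leq r$. Let $X^*$ be the set of points not fixed by $H$. Since $G$ fixes no point, $X=\bigcup_ig_i^{-1}X^*$. Apply Theorem~\ref{thm:instant} to $r+1$ copies of $X^*$ and stop at $t=1/2$. This gives rearrangements $\iota_0,\dots,\iota_r\colon X^*\to X^*$ that use only elements of $H$ and have pairwise disjoint images.

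Let $\mu\colon X\to X$ be $\iota_0$ on $X^*$ and the identity elsewhere. It is realizable by the first step. Define $\psi(x)=\iota_i(g_ix)$, where $i\geq1$ is minimal with $g_ix\in X^*$. Then $\psi$ is a rearrangement of $X$, and $\psi(X)\cap\mu(X)=\varnothing$. Any rearrangement $\fhi$ of a set $A$ factors as
\[
A\xrightarrow{\ \mu\ }\mu(A)\xrightarrow{\ \psi\mu^{-1}\ }\psi(A)\xrightarrow{\ \mu\fhi\psi^{-1}\ }\mu(\fhi(A))\xrightarrow{\ \mu^{-1}\ }\fhi(A).
\]
Each of the two middle maps has disjoint domain and image. All four maps are therefore realizable, and so is $\fhi$.
\end{proof}

\begin{rem}\label{rem:H2}
Theorem~\ref{thm:Lie} applies to every connected simple Lie group that is not locally isomorphic to $\mathbf{SL}_2(\RR)$, since its Lie algebra contains $\mathfrak{su}(2)$. For $\HH^2$, our argument breaks down at Lemma~\ref{lem:stab}: the stabilizer of a real isotropic line in $\SO(2,1)$ is two-dimensional.
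\end{rem}

\section{Proof of Theorem \ref{thm:plane}}
Let $G$ be the group of orientation-preserving isometries of $\RR^2$. It is solvable, hence amenable as an abstract group. Fix a net of non-empty finite sets $F\se G$ such that $|hF\mathbin\triangle F|=o(|F|)$ for every $h\in G$. All asymptotic notation refers to this net.

For $B\se\RR^2$, a \emph{pattern} of $B$ on $F$ is a set $\{g\in F:gx\in B\}$ with $x\in\RR^2$. Let $N(B,F)$ be the number of patterns. We call $B$ \textbf{tame} if $\log N(B,F)=o(|F|)$. Tame sets form a Boolean algebra. It is $G$-invariant, because
\[
N(hB,F)=N(B,h^{-1}F)\leq2^{|h^{-1}F\setminus F|}N(B,F).
\]
A single point has at most $|F|+1$ patterns and is therefore tame.

\begin{prop}\label{prop:tame}
Let $\RR^2=P_1\sqcup\dots\sqcup P_m$. Let $\gamma_1,\dots,\gamma_m$ be continuous paths in $G$ starting at $1$, such that the sets $\gamma_i(t)P_i$ are pairwise disjoint for all $t$. Then $\{1,\dots,m\}$ splits into blocks $I$ such that $\bigcup_{i\in I}P_i$ is tame and the paths $\gamma_i$ with $i\in I$ coincide.
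\end{prop}

\begin{proof}[Proof that Proposition~\ref{prop:tame} implies Theorem~\ref{thm:plane}]
Let $\tau$ be a non-trivial translation. Consider the continuum many pairs $(F,Y)$, where $F\se G$ is any finite set and $Y\se F$ satisfies $Y\cap\tau Y=\varnothing$. By transfinite recursion, choose points $x_{F,Y}$ such that $g\mapsto gx_{F,Y}$ is injective on $F\cup\tau F$ and the sets $(F\cup\tau F)x_{F,Y}$ are pairwise disjoint. This is possible because fewer than continuum many points are excluded at each step.

Let $A$ be the union of the sets $Yx_{F,Y}$. Then $A\cap\tau A=\varnothing$, and the pattern of $A$ on $F$ given by $x_{F,Y}$ is $Y$. Every $F$ has a subset $F'$ with $F'\cap\tau F'=\varnothing$ and $|F'|\geq|F|/2$. Hence $N(A,F)\geq2^{|F|/2}$, and $A$ is not tame.

Let $\sigma$ be $\tau$ on $A$, $\tau^{-1}$ on $\tau A$, and the identity elsewhere. If $\sigma$ were realizable, Proposition~\ref{prop:tame} would partition the plane into finitely many tame sets, on each of which $\sigma$ agrees with some $g\in G$. The set where $g$ and $\tau$ agree is empty, a point, or the whole plane. Thus $A=\{x:\sigma x=\tau x\}$ would be tame, a contradiction.
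\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
For a set $I$ of indices, put $U_I(t)=\bigcup_{i\in I}\gamma_i(t)P_i$. For every $x\in\RR^2$,
\[
\sum_{i=1}^m\big|\{g\in F:gx\in\gamma_i(t)P_i\}\big|\ \geq\ |F|-\sum_{i=1}^m|F\setminus\gamma_i(t)^{-1}F| .
\]
By disjointness, every pattern of the complement of $U_{\{1,\dots,m\}}(t)$ has $o(|F|)$ elements, uniformly in $x$. This complement is therefore tame. Consequently, for fixed $t$, the sets $I$ with $U_I(t)$ tame form a Boolean algebra of subsets of $\{1,\dots,m\}$. We call its atoms the \emph{blocks at time $t$}.

Fix a non-empty $I$ and $i_0\in I$. Put $\rho_i=\gamma_{i_0}^{-1}\gamma_i$ and $\rho=(\rho_i)_{i\in I}$. Whether $I$ is a block at time $t$ depends only on $\rho(t)$. We claim that $\rho$ takes only finitely many values on the set $T_I$ of times at which $I$ is a block.

The claim implies the proposition. It shows that each $T_I$ is closed. For a fixed index $i$, the sets $T_I$ with $i\in I$ partition $[0,1]$, so one of them is the whole interval. For this $I$, the continuous map $\rho$ has finite range and hence is constant, equal to $\rho(0)=(1,\dots,1)$.

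\medskip
Suppose that the claim fails. Then there are times $t_n\in T_I$ and a proper subset $I'\subset I$ containing $i_0$ such that $n\mapsto\rho_i(t_n)$ is constant for $i\in I'$ and injective for $i\notin I'$. Passing to a subsequence, we may assume that the sets $S_n=\{\rho_i(t_n)^{-1}:i\in I\setminus I'\}$ are pairwise disjoint. The set $B=\bigcup_{i\in I'}\rho_i(t_n)P_i$ does not depend on $n$, and
\[
B=C_n\setminus\bigcup_{i\in I\setminus I'}\rho_i(t_n)P_i,\qquad\text{where } C_n=\gamma_{i_0}(t_n)^{-1}U_I(t_n)\text{ is tame.}
\]
So, for any $n$, we can decide whether $gx\in B$ once we know whether $gx\in C_n$ and which pieces $P_i$ contain the points $hgx$ with $h\in S_n$.

Fix $0<\varepsilon<1$ and $r\geq1$. The set $F^+=\bigcup_{n\leq r}S_nF$ has $(1+o(1))|F|$ elements. Select each of them independently with probability $\varepsilon$, obtaining a set $R$. Let $R'$ be the set of $g\in F$ such that no $S_ng$ with $n\leq r$ is contained in $R$. The expected size of $R$ is $\varepsilon|F^+|$, and that of $R'$ is at most $(1-\varepsilon^m)^r|F|$. The pattern of $B$ on $F$ given by $x$ is determined by three data: the patterns of $C_1,\dots,C_r$ given by $x$; the pieces containing $gx$ for $g\in R$; and whether $gx\in B$ for $g\in R'$. For every $R$, therefore,
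\[
\log N(B,F)\leq\sum_{n\leq r}\log N(C_n,F)+|R|\log m+|R'|\log2 .
\]
Taking expectations gives
\[
\limsup_F\frac{\log N(B,F)}{|F|}\ \leq\ \varepsilon\log m+(1-\varepsilon^m)^r\log2 .
\]
Letting $r\to\infty$ and then $\varepsilon\to0$ shows that $B$ is tame. Hence so is $U_{I'}(t_n)=\gamma_{i_0}(t_n)B$. This contradicts the fact that $I$ is a block at time $t_n$.
\end{proof}

\section*{Acknowledgments}
The presentation of Lemma~\ref{lem:deform} follows the Puiseux embedding of Monod and Thom~\cite{MT}, who credit part of their method to Parusi\'nski and Rond. The study of groups through valuations at infinity of representation varieties goes back to Culler and Shalen~\cite{CS}; our height is a distance in the tree of such a valuation. Inequalities like that of Lemma~\ref{lem:arcs} are familiar from the work of Zilber, Wilkie and Koiran on generic functions, see~\cite{Koiran}. Genericity, matroids and compactness were combined to colour a geometric graph by Alon, Buci\'c and Sauermann~\cite{ABS}, and the compactness step is that of de Bruijn and Erd\H{o}s. The idea of first separating the pieces and then moving them is Wilson's~\cite{Wilson}. The random sampling in the proof of Proposition~\ref{prop:tame} is borrowed from Katz and Trevisan~\cite{KT}.

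\end{document}
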